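\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\GF}{\operatorname{GF}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\TR}{\mathcal{T}_{\mathrm{R}}}
\newcommand{\bN}{\mathbb{N}}

\title[Color words and Russell's partitions]{Color words and Russell's three-colored partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chern used linked partition ideals to express four generating functions for Russell's three-colored partitions through a triple sum, with one variable for each color. We give a short direct proof of his theorem. Once the sequence of colors is fixed, Russell's partitions and triples of unrelated one-colored partitions are both counted by products of geometric series, and the ratio of the two counts depends only on the number of parts. No recurrence or $q$-difference equation is needed, and every factor of the triple sum acquires a combinatorial meaning. We also recover Russell's conjecture, with an extra parameter, and Chern's Rogers--Ramanujan type identity.
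\end{abstract}

\maketitle

\section{Introduction}

A \emph{three-colored partition} $\lambda$ is a finite multiset of positive integers, called \emph{parts}, each colored red, green, or blue. We mark the colors by the subscripts $\sfR$, $\sfG$, $\sfB$ and list the parts in increasing order. Write $|\lambda|$ for the sum of the parts and $\len_c(\lambda)$ for the number of parts of color $c$. For a set $X$ of such partitions, put
\[
\GF_X(y_1,y_2,y_3):=\sum_{\lambda\in X}y_1^{\len_\sfR(\lambda)}y_2^{\len_\sfG(\lambda)}y_3^{\len_\sfB(\lambda)}q^{|\lambda|},
\]
and let $X_S$ consist of the members of $X$ that avoid all the colored parts in $S$. Throughout, $\bN=\{0,1,2,\ldots\}$, $(A;q)_n=\prod_{0\le k<n}(1-Aq^k)$, and all series are formal.

In their work on Schur's theorem, Alladi and Gordon \cite{AG1993,AG1995} studied the set $\Omega$ of three-colored partitions whose parts have distinct sizes and which contain none of
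\[
j_\sfR+(j+1)_\sfR,\qquad j_\sfG+(j+1)_\sfR,\qquad j_\sfB+(j+1)_\sfR,\qquad j_\sfB+(j+1)_\sfG.
\]
By \cite[Lemma~1]{AG1993},
\begin{equation}\label{eq:AG}
\GF_{\Omega_{\{1_\sfR\}}}(y_1,y_2,y_3)=\sum_{n_1,n_2,n_3\ge0}\frac{y_1^{n_1}y_2^{n_2}y_3^{n_3}\,q^{\binom{n_1+n_2+n_3}{2}+\binom{n_1}{2}+2n_1+n_2+n_3}}{(q;q)_{n_1}(q;q)_{n_2}(q;q)_{n_3}}.
\end{equation}

Russell \cite{Rus} found a relative of $\Omega$ that is tied to the Rogers--Ramanujan identities. It is the set $\Lambda$ of three-colored partitions whose parts have distinct sizes and which contain none of
\[
\begin{array}{llll}
j_\sfR+(j+1)_\sfR, & j_\sfR+(j+2)_\sfR, & j_\sfR+(j+1)_\sfB, & j_\sfG+(j+1)_\sfR,\\
j_\sfG+(j+2)_\sfR, & j_\sfG+(j+1)_\sfB, & j_\sfB+(j+1)_\sfR, & j_\sfB+(j+1)_\sfG.
\end{array}
\]
With the help of computer algebra, he obtained triple sums counting $\Lambda_{\{1_\sfR\}}$ and $\Lambda_{\{1_\sfR,2_\sfR,1_\sfB\}}$ by size and number of parts. Chern \cite[Theorem~1.1]{Che} then separated the three colors, as follows.

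\begin{theorem}[Chern]\label{th:main}
Let
\begin{align*}
\TR(y_1,y_2,y_3)&:=\sum_{n_1,n_2,n_3\ge0}q^{3\binom{n_1}{2}+\binom{n_2}{2}+\binom{n_3}{2}+n_1n_2+n_2n_3+n_3n_1}\\
&\qquad\times\frac{y_1^{n_1}y_2^{n_2}y_3^{n_3}(-q;q)_{n_1+n_2+n_3}}{(q^2;q^2)_{n_1}(q^2;q^2)_{n_2}(q^2;q^2)_{n_3}}.
\end{align*}
Then
\begin{align}
\GF_{\Lambda}(y_1,y_2,y_3)&=\TR(y_1q,y_2q,y_3q^2)+y_3q\,\TR(y_1q^3,y_2q^3,y_3q^2),\label{eq:main1}\\
\GF_{\Lambda_{\{1_\sfR\}}}(y_1,y_2,y_3)&=\TR(y_1q^2,y_2q^2,y_3q)+y_2q\,\TR(y_1q^4,y_2q^2,y_3q^3),\label{eq:main2}\\
\GF_{\Lambda_{\{1_\sfR,2_\sfR,1_\sfB\}}}(y_1,y_2,y_3)&=\TR(y_1q^3,y_2q,y_3q^2),\label{eq:main3}\\
\GF_{\Lambda_{\{1_\sfR,1_\sfG\}}}(y_1,y_2,y_3)&=\TR(y_1q^2,y_2q^2,y_3q).\label{eq:main4}
\end{align}
\end{theorem}

Chern's proof, the only earlier one that we know, encodes $\Lambda$ by a system of ten $q$-difference equations. It then develops two families of recurrences for multiple sums and uses them to verify that the stated series solve the system. Here we derive the series directly. With $n=n_1+n_2+n_3$, the coefficient of $y_1^{n_1}y_2^{n_2}y_3^{n_3}$ in $\TR$ is
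\begin{equation}\label{eq:factor}
q^{\binom n2}(-q;q)_n\times\frac{q^{2\binom{n_1}{2}}}{(q^2;q^2)_{n_1}}\cdot\frac{1}{(q^2;q^2)_{n_2}}\cdot\frac{1}{(q^2;q^2)_{n_3}}.
\end{equation}
The last three factors count three unrelated partitions. Our one observation is that when these are merged into a single increasing list, with blue of the opposite parity to red and green, each minimal gap is exactly one less than Russell's. The factor $q^{\binom n2}$ restores this unit, and $(-q;q)_n$ lifts the parity restriction.

The tools are classical. Counting a merged list in two ways, by its colors separately and by its sequence of colors, is MacMahon's argument for the major index \cite{Mac}; see \cite[Section~3.4]{And1998}. Minimal partitions with prescribed colors underlie the method of weighted words \cite{AG1993,AG1995}, and a related idea underlies Andrews's separable classes \cite{And2022}. Staircase removal appears, for instance, in Bressoud's proof of Schur's theorem \cite{Bre}. Absorbing a partition into distinct parts at most $n$ into a parity-colored partition with $n$ parts goes back at least to Alladi, Andrews, and Gordon \cite{AAG}; Li and Schlosser \cite[Section~2]{LS} recently used it for another triple sum, recovering the distinct parts from parities of gaps. Russell himself recorded the gap matrix of $\Lambda$ and wrote his summand as a $q^2$-multinomial coefficient over $(q;q)_n$. What we add is the observation above and the proof that it yields.

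Section~\ref{sec:AG} gives the one counting formula that we need and illustrates it on \eqref{eq:AG}. Section~\ref{sec:R} makes the comparison for Russell's partitions, and Section~\ref{sec:GF} reads off Theorem~\ref{th:main}.

The factorization \eqref{eq:factor} also gives quick access to Chern's two applications. In Section~\ref{sec:conj} we prove the following formula. Its case $y_2=y_3$ is Russell's conjecture \cite[Conjecture~3]{Rus}, settled in \cite[Theorem~1.2]{Che}.

\begin{theorem}\label{th:conj}
We have
\[
\GF_{\Lambda_{\{1_\sfR\}}}(y_2y_3,y_2,y_3)=(1+y_2q)\,\TR(y_2y_3q^4,y_2q^2,y_3q).
\]
\end{theorem}

Section~\ref{sec:RR} treats the Rogers--Ramanujan type identity of \cite[Theorem~1.3]{Che}.

\begin{theorem}[Chern]\label{th:RR}
We have $\TR(-x,x,y)=(-y;q)_\infty$.
\end{theorem}

\section{Color words: Alladi and Gordon's partitions, a warm-up}\label{sec:AG}

The \emph{color word} of a list of $n$ colored parts is the sequence $w=w_1\cdots w_n$ of their colors. Prescribing it turns gap conditions into independent conditions on consecutive differences, which are easy to count.

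\begin{lemma}\label{le:count}
Let $t\ge1$ and $g_1,\ldots,g_n\ge0$ be integers. Summing over all sequences $(a_1,\ldots,a_n)$ with $a_i-a_{i-1}\in g_i+t\bN$ for $1\le i\le n$, where $a_0=0$, we have
\[
\sum q^{a_1+\cdots+a_n}=\frac{q^{ng_1+(n-1)g_2+\cdots+g_n}}{(q^t;q^t)_n}.
\]
\end{lemma}

\begin{proof}
Since $a_1+\cdots+a_n=\sum_i(n+1-i)(a_i-a_{i-1})$, the sum is a product of $n$ geometric series, one for each difference.
\end{proof}

In particular, taking $g=(b,0,\ldots,0)$ and $g=(b,t,\ldots,t)$, we see that partitions into $n$ parts from $b+t\bN$, and into $n$ distinct parts from $b+t\bN$, are generated by
\begin{equation}\label{eq:Euler}
\frac{q^{bn}}{(q^t;q^t)_n}\qquad\text{and}\qquad\frac{q^{bn+t\binom n2}}{(q^t;q^t)_n},
\end{equation}
respectively.

As an illustration, not used later, take a partition in $\Omega_{\{1_\sfR\}}$ with $n$ parts and subtract $0,1,\ldots,n-1$ from its parts in order. We obtain an arbitrary list of $n$ terms that is weakly increasing in the order
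\[
1_\sfG\prec1_\sfB\prec2_\sfR\prec2_\sfG\prec2_\sfB\prec3_\sfR\prec\cdots
\]
and repeats no red part. Such a list is just a red partition into distinct parts at least $2$, a green partition, and a blue partition, chosen independently. Thus \eqref{eq:Euler} with $t=1$ gives \eqref{eq:AG}. For Russell's partitions we will use a similar order with $t=2$.

\section{Color words: Russell's partitions}\label{sec:R}

The definition of $\Lambda$ says that a part of color $c$ and any later part of color $c'$ differ by at least $d(c,c')$, where $d$ is Russell's gap matrix
\[
\begin{array}{c|ccc}
c\backslash c'&\sfR&\sfG&\sfB\\\hline
\sfR&3&1&2\\
\sfG&3&1&2\\
\sfB&2&2&1
\end{array}
\]
It suffices to impose this on consecutive parts. Indeed, two nonconsecutive parts then differ by at least $2$, and by at least $3$ if the later one is red.

For $m=(m_\sfR,m_\sfG,m_\sfB)$, let $\Lambda(m)$ be the subset of $\Lambda$ in which the smallest part, if it exists and has color $c$, is at least $m_c$. Thus a list $\lambda_1,\ldots,\lambda_n$ with color word $w$ belongs to $\Lambda(m)$ exactly when
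\begin{equation}\label{eq:lambda}
\lambda_1\in m_{w_1}+\bN,\qquad \lambda_i-\lambda_{i-1}\in d(w_{i-1},w_i)+\bN\quad(2\le i\le n).
\end{equation}

\begin{theorem}\label{th:key}
If $m$ is one of $(1,1,2)$, $(3,1,2)$, $(2,2,1)$, then
\[
\GF_{\Lambda(m)}(y_1,y_2,y_3)=\TR(y_1q^{m_\sfR},y_2q^{m_\sfG},y_3q^{m_\sfB}).
\]
\end{theorem}

\begin{proof}
Let $M(m)$ be the set of three-colored partitions whose parts of color $c$ lie in $m_c+2\bN$, and in which no red part is repeated. There are no other conditions, so the three colors are independent. By \eqref{eq:Euler}, the members of $M(m)$ with $n_1$ red, $n_2$ green, and $n_3$ blue parts are generated by
\begin{equation}\label{eq:free}
\frac{q^{2\binom{n_1}{2}+m_\sfR n_1+m_\sfG n_2+m_\sfB n_3}}{(q^2;q^2)_{n_1}(q^2;q^2)_{n_2}(q^2;q^2)_{n_3}}.
\end{equation}

Order the available parts by size, with red before green in a tie:
\[
\begin{array}{ll}
m=(1,1,2):&1_\sfR\prec1_\sfG\prec2_\sfB\prec3_\sfR\prec3_\sfG\prec4_\sfB\prec\cdots,\\
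m=(3,1,2):&1_\sfG\prec2_\sfB\prec3_\sfR\prec3_\sfG\prec4_\sfB\prec5_\sfR\prec\cdots,\\
m=(2,2,1):&1_\sfB\prec2_\sfR\prec2_\sfG\prec3_\sfB\prec4_\sfR\prec4_\sfG\prec\cdots.
\end{array}
\]
A member of $M(m)$ is a weakly increasing list in this order that repeats no red part. In all three cases, the least parts of each color that may come next in such a list are
\[
\begin{array}{llll}
(j+2)_\sfR,& j_\sfG,&(j+1)_\sfB&\quad\text{after $j_\sfR$ or $j_\sfG$},\\
(j+1)_\sfR,&(j+1)_\sfG,& j_\sfB&\quad\text{after $j_\sfB$}.
\end{array}
\]
These increments are the entries of $d$, each reduced by $1$. Hence a list $\mu_1,\ldots,\mu_n$ with color word $w$ is the ordered list of a member of $M(m)$ exactly when
\begin{equation}\label{eq:mu}
\mu_1\in m_{w_1}+2\bN,\qquad \mu_i-\mu_{i-1}\in d(w_{i-1},w_i)-1+2\bN\quad(2\le i\le n).
\end{equation}

Now fix $w$ and apply Lemma~\ref{le:count} to \eqref{eq:lambda} with $t=1$ and to \eqref{eq:mu} with $t=2$. The exponents in the two numerators differ by $(n-1)+\cdots+1=\binom n2$, and the denominators have ratio $(q^2;q^2)_n/(q;q)_n=(-q;q)_n$. Therefore
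\begin{equation}\label{eq:compare}
\sum_{\substack{\lambda\in\Lambda(m)\\ \text{color word }w}}q^{|\lambda|}
=q^{\binom n2}(-q;q)_n\sum_{\substack{\mu\in M(m)\\ \text{color word }w}}q^{|\mu|}.
\end{equation}
Sum this over all words with $n_1$ red, $n_2$ green, and $n_3$ blue letters. The right side becomes $q^{\binom n2}(-q;q)_n$ times \eqref{eq:free}. By \eqref{eq:factor}, that is the coefficient of $y_1^{n_1}y_2^{n_2}y_3^{n_3}$ in $\TR(y_1q^{m_\sfR},y_2q^{m_\sfG},y_3q^{m_\sfB})$.
\end{proof}

\begin{remark*}
Identity \eqref{eq:compare} comes from an explicit bijection. Let $e_i\in\bN$ be the amount by which the $i$th condition in \eqref{eq:lambda} exceeds its minimum, and let $\epsilon_i\in\{0,1\}$ be its parity. Keep the colors and put
\[
\mu_i=\lambda_i-(i-1)-(\epsilon_1+\cdots+\epsilon_i),\qquad \nu=\{n+1-i:\epsilon_i=1\}.
\]
The excesses of $\mu$ in \eqref{eq:mu} are the even numbers $e_i-\epsilon_i$. So $\lambda$ corresponds to an arbitrary pair consisting of a member $\mu$ of $M(m)$ with the same color word and a partition $\nu$ into distinct parts at most $n$, and $|\lambda|=\binom n2+|\mu|+|\nu|$. For example, if $m=(3,1,2)$ and $\lambda=2_\sfG+4_\sfB+7_\sfR+8_\sfG+13_\sfR$, then $e=(1,0,1,0,2)$, $\mu=1_\sfG+2_\sfB+3_\sfR+3_\sfG+7_\sfR$, and $\nu=3+5$, in agreement with $34=10+16+8$.
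\end{remark*}

\section{Generating functions}\label{sec:GF}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In a member of $\Lambda$, a part of size $1$ or a part $2_\sfR$ can only be the smallest part. Hence
\[
\Lambda_{\{1_\sfR,2_\sfR,1_\sfB\}}=\Lambda(3,1,2),\qquad
\Lambda_{\{1_\sfR,1_\sfG\}}=\Lambda(2,2,1),\qquad
\Lambda_{\{1_\sfB\}}=\Lambda(1,1,2).
\]
So \eqref{eq:main3} and \eqref{eq:main4} are cases of Theorem~\ref{th:key}.

Next, $\Lambda$ is the disjoint union of $\Lambda_{\{1_\sfB\}}$ and the members of $\Lambda$ that contain $1_\sfB$. Likewise, $\Lambda_{\{1_\sfR\}}$ is the disjoint union of $\Lambda_{\{1_\sfR,1_\sfG\}}$ and the members of $\Lambda$ that contain $1_\sfG$. Deleting $1_c$ and lowering every other part by $1$ maps the members of $\Lambda$ that contain $1_c$ bijectively onto $\Lambda(m)$, where $m$ is row $c$ of $d$. This row is $(2,2,1)$ for blue and $(3,1,2)$ for green. Thus
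\begin{align*}
\GF_\Lambda(y_1,y_2,y_3)&=\GF_{\Lambda(1,1,2)}(y_1,y_2,y_3)+y_3q\GF_{\Lambda(2,2,1)}(y_1q,y_2q,y_3q),\\
\GF_{\Lambda_{\{1_\sfR\}}}(y_1,y_2,y_3)&=\GF_{\Lambda(2,2,1)}(y_1,y_2,y_3)+y_2q\GF_{\Lambda(3,1,2)}(y_1q,y_2q,y_3q),
\end{align*}
and Theorem~\ref{th:key} turns these into \eqref{eq:main1} and \eqref{eq:main2}.
\end{proof}

\section{Russell's conjecture}\label{sec:conj}

Define a linear map on power series in $z$ by
\[
\Phi\Big(\sum_{n\ge0}c_nz^n\Big):=\sum_{n\ge0}c_nq^{\binom n2}(-q;q)_n.
\]
We use Euler's two sums \cite[Corollary~2.2]{And1998},
\[
\sum_{n\ge0}\frac{u^n}{(q;q)_n}=\frac1{(u;q)_\infty},\qquad
\sum_{n\ge0}\frac{u^nq^{\binom n2}}{(q;q)_n}=(-u;q)_\infty.
\]
In base $q^2$ they turn \eqref{eq:factor} into
\begin{equation}\label{eq:Phi}
\TR(y_1,y_2,y_3)=\Phi\left(\frac{(-y_1z;q^2)_\infty}{(y_2z;q^2)_\infty(y_3z;q^2)_\infty}\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:conj}]
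Put
\[
P=\frac{(-y_1q^4z;q^2)_\infty}{(y_2q^2z;q^2)_\infty(y_3qz;q^2)_\infty},
\]
so that $\Phi(P)=\TR(y_1q^4,y_2q^2,y_3q)$. By \eqref{eq:main2} and \eqref{eq:Phi},
\begin{align*}
\GF_{\Lambda_{\{1_\sfR\}}}(y_1,y_2,y_3)&=\Phi\big((1+y_1q^2z)P+y_2q(1-y_3qz)P\big)\\
&=(1+y_2q)\,\Phi(P)+(y_1-y_2y_3)q^2\,\Phi(zP).
\end{align*}
The last term vanishes when $y_1=y_2y_3$.
\end{proof}

\section{Rogers--Ramanujan type identity}\label{sec:RR}

The argument below is Chern's $q$-hypergeometric proof \cite[Section~7.2]{Che}, shortened by the use of \eqref{eq:Phi}.

\begin{proof}[Proof of Theorem~\ref{th:RR}]
When $(y_1,y_2,y_3)=(-x,x,y)$, the red and green products in \eqref{eq:Phi} cancel. Euler's sums then give
\[
\TR(-x,x,y)=\Phi\left(\frac1{(yz;q^2)_\infty}\right)=\sum_{n\ge0}\frac{y^nq^{\binom n2}}{(q;q)_n}=(-y;q)_\infty.\qedhere
\]
\end{proof}

\end{document}
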